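\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathcal E}
\newcommand{\bq}{\boldsymbol q}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Periodic elements in modulation spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weights $\omega$ for which the periodic elements in the
modulation space $M^{\infty,q}_{(\omega)}$, with Gaussian window, are described by
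the moduli of their Fourier coefficients. This happens exactly when an explicit
lattice sum is bounded. The result holds in every dimension, for every lattice
and for every $q\in(0,\infty]$. For mixed Lebesgue spaces and more general
function spaces, the corresponding condition is a maximal term inequality.
We also prove, for $q\in[1,\infty)$, that the periodic part of
$M^{\infty,q'}_{(1/\omega)}$ is the dual of the periodic part of
$M^{\infty,q}_{(\omega)}$ exactly when $\omega$ satisfies a local Muckenhoupt
condition. This replaces the assumption of moderateness in results of Toft and
Nabizadeh by necessary and sufficient conditions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec0}
%%%%%%%%%%%%%%%%%%%%%%%

As a rule, a space of periodic functions cannot be described by the sizes of the
Fourier coefficients of its elements. The spaces $L^p$ with $p\neq2$ are classical
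examples. Modulation spaces behave better. Let
\begin{equation}\label{Eq:Series}
f=\sum_{\alpha\in\Lambda}c(f,\alpha)e^{i\scal\cdo\alpha}
\end{equation}
be periodic with respect to a parallelepiped $E\subseteq\rr d$ with dual lattice
$\Lambda$. Toft and Nabizadeh \cite{ToNa} proved that if $q\in(0,\infty]$ and the
weight $\omega=\omega(\xi)$ is moderate, then
\begin{equation}\label{Eq:ToNa}
\nm f{M^{\infty,q}_{(\omega)}}\asymp\nm f{W^{\infty,q}_{(\omega)}}
\asymp\nm{\{c(f,\alpha)\omega(\alpha)\}_{\alpha\in\Lambda}}{\ell^q},
\end{equation}
and similarly for mixed Lebesgue quasi-norms. (The notation is explained in
Section \ref{sec1}.) For $q\in[1,\infty)$ they concluded that the periodic part of
$M^{\infty,q'}_{(1/\omega)}$ is the dual of the periodic part of
$M^{\infty,q}_{(\omega)}$. The unweighted case of \eqref{Eq:ToNa} with $q\ge1$ goes
back to \cite{RuSuToTo}. Later, Toft \cite{ToWiener} showed that the supremum in the
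space variable may be replaced by the quasi-norm of $L^p(E)$, for any $p>0$. The
weights are again moderate.

A moderate weight grows and decays at most exponentially. This excludes the weights
$e^{a|\xi|^s}$ with $s>1$, although the corresponding Gevrey classes are
a principal subject of \cite{ToNa}. Beyond moderate weights a modulation space
depends on its window, and the established choice is the Gaussian, which links the
theory to the Bargmann transform (see \cite{ToBarg,ToImages}). We make this choice
throughout.

Our purpose is to decide, for an arbitrary positive measurable weight $\omega(\xi)$,
whether the coefficient description and the duality in \cite{ToNa} remain true. We
call a space of Fourier series \emph{solid} if it is preserved when the coefficients
are multiplied by bounded sequences. Any description in the spirit of
\eqref{Eq:ToNa} implies solidity.

In Section \ref{sec2} we allow a general function space $\B$ in the frequency
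variable, and require no translation invariance. We prove that the periodic
modulation space is solid for one exponent $p\neq2$, if and only if two different
exponents $p$ give the same space, if and only if
\begin{equation}\label{Eq:IntroMax}
\Big\Vert\,\omega\sum_{\alpha\in\Lambda}|c(\alpha)|e^{-\frac12|\cdo-\alpha|^2}\Big\Vert_\B
\lesssim
\Big\Vert\,\omega\sup_{\alpha\in\Lambda}|c(\alpha)|e^{-\frac12|\cdo-\alpha|^2}\Big\Vert_\B
\end{equation}
for all sequences $c$. In this case all spaces of types $M$ and $W$ coincide, and the
right-hand side is an equivalent quasi-norm. The equivalence \eqref{Eq:ToNa}, its
mixed version and the extension to $L^p(E)$ are special cases.

In Section \ref{sec3} we make the condition explicit for $\B=L^q$. Put
$$
w(\alpha)=\nm{\omega\,e^{-\frac12|\cdo-\alpha|^2}}{L^q}.
$$
We prove that the periodic part of $M^{\infty,q}_{(\omega)}$ is solid, if and only if
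\begin{equation}\label{Eq:IntroTheta}
\sup_{\alpha\in\Lambda,\ w(\alpha)<\infty}\ \sum_{\gamma\in\Lambda}
\frac{w(\alpha)^2}{w(\alpha+\gamma)w(\alpha-\gamma)}\,e^{-|\gamma|^2}<\infty,
\end{equation}
and that \eqref{Eq:ToNa} then holds with $w(\alpha)$ in place of $\omega(\alpha)$.
The supremum is comparable to the best constant in \eqref{Eq:IntroMax}. For instance,
the condition holds for $e^{-|\xi|^s}$ exactly when $s\le2$. In higher dimensions it
is sensitive to arithmetic: we give a weight on $\rr2$ for which it holds exactly
when the slope of the lattice is badly approximable. We also show that for mixed
Lebesgue spaces, \eqref{Eq:IntroMax} cannot be replaced by any condition on the order
of magnitude of $w$.

In the same section we prove that the duality in \cite{ToNa} holds, if and only if
$$
\sup_{\xi\in\rr d}\nm\omega{L^q(\xi+B)}\nm{1/\omega}{L^{q'}(\xi+B)}<\infty,
$$
where $B$ is the unit ball. More generally, we find all pairs of weights for which
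the spaces are dual to each other.

The closest earlier results outside time-frequency analysis are due to Bonet, Lusky
and Taskinen \cite{BLT1,BLT2,BLT3}. They study solidity of radially weighted spaces
of power series in one variable. After an exponential change of variables, this
corresponds to $d=1$, one-sided series and $p=q\in[1,\infty]$. For Bergman spaces
with $q\neq2$ they prove that solidity is equivalent to the space being a weighted
$\ell^q$ space, and to boundedness of the lengths of certain inductively defined
blocks. Such blocks, which originate in \cite{HaLu,Lu}, depend on the ordering of the
integers and on the particular norm. We use a different tool, Proposition
\ref{Prop:Decomp}. It is a pointwise decomposition of a single exponential sum in
any number of variables, and involves neither $\omega$ nor $\B$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%

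In this section we fix the function spaces, relate periodic elements to entire
functions, and define the periodic modulation spaces. We write $A\lesssim B$ when
$A\le CB$ for some constant $C$, and $A\asymp B$ when $A\lesssim B\lesssim A$. The
characteristic function of a set $K$ is $\chi_K$, and its cardinality is $\#K$.

\subsection{Weights and function spaces}

A \emph{weight} is any measurable function $\omega$ from $\rr d$ to $(0,\infty)$. It
is \emph{moderate} if $\omega(\xi+\eta)\lesssim\omega(\xi)e^{C|\eta|}$ for some $C$.

\begin{defn}\label{Def:Space}
Let $\nm\cdo\B$ be a positively homogeneous functional with values in $[0,\infty]$,
defined on the measurable functions from $\rr d$ to $[0,\infty]$. Suppose that for
some $\rho\in(0,1]$ the following is true:
\begin{enumerate}
\item $\nm g\B=0$ if and only if $g=0$ a.e., and $\nm{\chi_K}\B<\infty$ when $K$ is compact;
\item if $g_k\uparrow g$ a.e., then $\nm{g_k}\B\uparrow\nm g\B$;
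\item $\nm{(g^\rho+h^\rho)^{1/\rho}}\B^\rho\le\nm g\B^\rho+\nm h\B^\rho$.
\end{enumerate}
Then the set $\B$ of measurable $g$ with $\nm g\B\equiv\nm{\,|g|\,}\B<\infty$ is called a
\emph{function space}.
\end{defn}

Condition (3) corresponds to normality in \cite{ToPfTe}. It remains true when $\rho$ is
decreased, and it implies that $\nm\cdo\B^\rho$ is subadditive. By (2), Fatou's lemma
holds in $\B$. Since $g\mapsto\nm{g^{1/\rho}}\B^\rho$ is a function norm with the
Fatou property, it satisfies Minkowski's integral inequality. The main examples are
the mixed Lebesgue spaces $L^{\bq}$, $\bq\in(0,\infty]^d$, with respect to any ordered
basis of $\rr d$.

\subsection{Periodic elements and entire functions}

Let $E$ be the parallelepiped spanned by a basis $e_1,\dots,e_d$ of $\rr d$, and define
$e_1',\dots,e_d'$ by $\scal{e_j}{e_k'}=2\pi\delta_{jk}$. The latter vectors span the dual
parallelepiped $E'$ and generate the dual lattice $\Lambda$. The measure on $E$ is always
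normalized to have mass $1$.

Let $\phi(x)=e^{-|x|^2/2}$. We call a formal series \eqref{Eq:Series} \emph{admissible} if
\begin{equation}\label{Eq:F}
F(z)=\sum_{\alpha\in\Lambda}u_\alpha e^{\scal\alpha z},
\qquad u_\alpha=c(f,\alpha)\phi(\alpha),
\end{equation}
converges absolutely for every $z\in\mathbf C^d$. Here $\scal\cdo\cdo$ is bilinear. The
letters $f$, $F$ and $u_\alpha$ are always related in this way. Termwise evaluation of the
short-time Fourier transform
$$
V_\phi f(x,\xi)=(2\pi)^{-\frac d2}\int f(y)\phi(y-x)e^{-i\scal y\xi}\,dy
$$
gives
\begin{equation}\label{Eq:STFT}
V_\phi f(x,\xi)=e^{-i\scal x\xi}\phi(\xi)F(\xi+ix).
\end{equation}
We use this as the definition for admissible $f$. By \cite{ToNa}, every $E$-periodic
element in the Gelfand--Shilov distribution space $\mathcal S_{1/2}'(\rr d)$ is admissible,
and then \eqref{Eq:STFT} is its usual short-time Fourier transform.

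For $p,r\in(0,\infty]$ and $\xi\in\rr d$ we put
$$
I_pF(\xi)=\nm{F(\xi+i\cdo)}{L^p(E)},\qquad
S_rF(\xi)=\nm{\{u_\alpha e^{\scal\alpha\xi}\}_{\alpha\in\Lambda}}{\ell^r}.
$$
Thus $S_\infty F$ is the maximal term of $F$, and
\begin{equation}\label{Eq:Trivial}
S_\infty F\le I_1F,\qquad I_2F=S_2F,\qquad I_\infty F\le S_1F.
\end{equation}
The last inequality is an equality when all $u_\alpha\ge0$. Since $\log S_\infty F$ is
convex, a formal series is admissible as soon as $S_\infty F$ is finite a.e.

We need two standard facts. First, $\log I_pF$ is finite and convex when $F\neq0$. This is
Hardy's convexity theorem: $z\mapsto\log I_pF(\operatorname{Re}z)$ is plurisubharmonic and
depends only on $\operatorname{Re}z$. Secondly, the sub-mean value property of $|F|^p$ gives
\begin{equation}\label{Eq:SubMean}
I_\infty F(\xi)\le C_{p,E}\sup_{|\eta|\le1}I_pF(\xi+\eta).
\end{equation}

\subsection{Periodic modulation spaces}

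Given a weight $\omega$ and a function space $\B$, we write
$$
\nm g*=\nm{g\,\phi\,\omega}\B .
$$

\begin{defn}
Let $p,r\in(0,\infty]$. The spaces $M^p_E(\omega,\B)$, $W^p_E(\omega,\B)$ and
$G^r_E(\omega,\B)$ consist of all admissible $f$ for which, respectively,
\begin{gather*}
\nm f{M^p}=\nm{I_pF}*,\qquad
\nm f{W^p}=\big\Vert\,x\mapsto\nm{F(\cdo+ix)}*\,\big\Vert_{L^p(E)},\\
\nm f{G^r}=\nm{S_rF}*
\end{gather*}
is finite. When $\omega$ and $\B$ are fixed we write $M^p$, $W^p$ and $G^r$.
\end{defn}

By \eqref{Eq:STFT}, the quasi-norms of $M^\infty$ and $W^\infty$ are those of
$M^\infty(\omega,\B)$ and $W^\infty(\omega,\B)$ in \cite{ToNa}. For $\B=L^q$ they are those
of $M^{\infty,q}_{(\omega)}$ and $W^{\infty,q}_{(\omega)}$. The two sides of
\eqref{Eq:IntroMax} are the quasi-norms of $G^1$ and $G^\infty$. Minkowski's inequality gives
\begin{equation}\label{Eq:Mink}
\nm f{M^p}\le\nm f{W^p},\qquad 0<p\le\rho .
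\end{equation}

\begin{lemma}\label{Lem:Complete}
The spaces $M^p$, $W^p$ and $G^r$ are quasi-Banach spaces, and the Fourier coefficients are
continuous on each of them.
\end{lemma}

\begin{proof}
Let $U$ be $I_pF$ or $S_\infty F$, and suppose that $\nm U*\le1$. Each closed ball $B_0$
contains a point where $U\le1/\nm{\chi_{B_0}}*$. Given a compact set $K$, we can place one
ball far out in each orthant, so that $K$ lies in the convex hull of any choice of one point
from each ball. Convexity gives $U\le C_K$ on $K$. By \eqref{Eq:SubMean} and
\eqref{Eq:Mink}, each of the quasi-norms therefore controls $F$ uniformly on compact
subsets of $\mathbf C^d$. Completeness now follows from Fatou's lemma.
\end{proof}

By the closed graph theorem, two of these spaces which agree as sets have equivalent
quasi-norms. If one of them is solid, then the closed graph and Banach--Steinhaus theorems
show that $\Vert g\Vert\lesssim\Vert f\Vert$ whenever $|c(g,\alpha)|\le|c(f,\alpha)|$ for all
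$\alpha$.

Finally, for $w:\Lambda\to(0,\infty]$ we let $\E^E(w,\ell^q)$ be the space of all series
\eqref{Eq:Series} with $\{c(f,\alpha)w(\alpha)\}\in\ell^q$. Here $0\cdot\infty=0$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterizations of solid spaces of periodic elements}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that solidity is equivalent to the maximal term inequality
\eqref{Eq:IntroMax}. Afterwards we give a simple sufficient condition, and we recover the
theorem of Toft and Nabizadeh together with a converse.

\begin{thm}\label{Thm:General}
Let $\omega$ be a weight and $\B$ a function space on $\rr d$. Then the following
conditions are equivalent, where all exponents belong to $(0,\infty]$:
\begin{enumerate}
\item $M^p_E(\omega,\B)$ is solid for some $p\neq2$;
\item $W^\infty_E(\omega,\B)$ is solid;
\item $M^{p_1}_E(\omega,\B)=M^{p_2}_E(\omega,\B)$ for some $p_1<p_2$;
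\item $G^{r_1}_E(\omega,\B)=G^{r_2}_E(\omega,\B)$ for some $r_1<r_2$;
\item $M^p_E(\omega,\B)=W^p_E(\omega,\B)=G^r_E(\omega,\B)$ for all $p$ and $r$.
\end{enumerate}
\end{thm}

The value $p=2$ must be excluded in (1), since $M^2=G^2$ is always solid.

The proof rests on the next proposition. It majorizes $S_rF$ by a function $H$ which is
built from disjoint blocks of exponentials. At each point there is a block in which
\emph{every} exponential is comparable to $H$, and this block is large wherever $H$ is much
larger than the maximal term. In one variable, comparisons between positive power series and
maxima of monomials go back to Erd\H os and K\H ov\'ari \cite{ErKo}; see also \cite{AbDo}.

\begin{prop}\label{Prop:Decomp}
Let $r\in(0,\infty)$ and let $F\neq0$ be a finite sum of the form \eqref{Eq:F}. Then there are
\begin{itemize}
\item a continuous function $H$ with $S_rF\le H\le C_{F,r}S_\infty F$,
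\item finitely many disjoint finite sets $P_j=\alpha_j+(Q_j\cap\Lambda)$, where
$\alpha_j\in\Lambda$ and $Q_j=-Q_j$ is convex and non-empty,
\item real affine functions $\ell_j$ on $\rr d$,
\end{itemize}
such that $h_{j,\beta}(z)=e^{\scal\beta z-\ell_j(\beta)}$ satisfy the following for every
$\xi\in\rr d$, with a constant $C_0$ depending only on $d$:
\begin{enumerate}
\item $\displaystyle\sum_j\max_{\beta\in P_j}h_{j,\beta}(\xi)^r\le C_0H(\xi)^r$;
\item for some $j$, depending on $\xi$, we have both
$$
H(\xi)^r\le C_0\min_{\beta\in P_j}h_{j,\beta}(\xi)^r
\quad\text{and}\quad
H(\xi)^r\le C_0\,\#P_j\cdot S_\infty F(\xi)^r .
$$
\end{enumerate}
\end{prop}

We need some convex geometry. If $\psi:\rr d\to(-\infty,\infty]$ is convex and
$\psi(y)<\infty$, we put
\begin{equation}\label{Eq:Macbeath}
\begin{gathered}
\Delta_y(h)=\psi(y+h)+\psi(y-h)-2\psi(y),\\
R(y)=\{\,h\,;\,\Delta_y(h)\le1\,\},\qquad n(y)=\#(R(y)\cap\Lambda).
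\end{gathered}
\end{equation}
The function $\Delta_y$ is even and convex, and vanishes at the origin. Hence $R(y)$ is
symmetric and convex, and
\begin{equation}\label{Eq:Level}
\Delta_y(h)\le t\quad\Longrightarrow\quad h\in tR(y),\qquad t\ge1 .
\end{equation}
The sets $y+R(y)$ are analogues for functions of the regions of Macbeath \cite{Mac}. Part (4)
of the next lemma, and its use in a covering argument, follow an idea of Ewald, Larman and
Rogers \cite{ELR}.

\begin{lemma}\label{Lem:Convex}
With this notation the following is true:
\begin{enumerate}
\item if $Q=-Q$ is convex and $t\ge1$, then
$\#(tQ\cap\Lambda)\le(3t)^d\,\#(Q\cap\Lambda)$;
\item $e^{-1}n(y)\le\sum_{\gamma\in\Lambda}e^{-\Delta_y(\gamma)}\le C_d\,n(y)$;
\item there is an affine function $\ell$ with $\ell(y)=\psi(y)$ and $\ell\le\psi\le\ell+1$
on $y+R(y)$;
\item if $y'\in y+\frac12R(y)$, then $\frac14R(y)\subseteq R(y')\subseteq2R(y)$.
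\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k=\lceil2t\rceil\le3t$. If $\beta,\beta'\in tQ\cap\Lambda$ are congruent modulo
$k\Lambda$, then $(\beta-\beta')/k\in Q\cap\Lambda$. So each of the $k^d$ residue classes
contains at most $\#(Q\cap\Lambda)$ points of $tQ$.

(2) The first inequality is clear. By \eqref{Eq:Level} and (1), the sum is at most
$\sum_{k\ge1}e^{1-k}(3k)^dn(y)$.

(3) The function $\psi$ is finite on $y+R(y)$, and $y$ is a relative interior point of this
set. Let $\ell$ be an affine function which supports the restriction of $\psi$ at $y$. For
$h\in R(y)$, the two numbers $(\psi-\ell)(y\pm h)$ are non-negative, and their sum is
$\Delta_y(h)\le1$.

(4) Write $y'=y+v$, so that $\Delta_y(v)\le\frac12$. If $h\in\frac12R(y)$, then
$y'\pm h\in y+R(y)$, and (3) gives $\Delta_{y'}(h)\le2$. Hence $h/2\in R(y')$. If instead
$h\in R(y')$, then we write $y\pm\frac h2=\frac12(y'\pm h)+\frac12(y-v)$ and get
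$$
\psi(y+\tfrac h2)+\psi(y-\tfrac h2)\le\psi(y+v)+\tfrac12+\psi(y-v)\le2\psi(y)+1 .
$$
Hence $h/2\in R(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Decomp}]
All implicit constants in this proof depend only on $d$. Let
$$
\psi(y)=r\sup_{\xi\in\rr d}\big(\scal y\xi-\log S_\infty F(\xi)\big).
$$
This function is convex. It equals $\infty$ outside the convex hull of
$\{\alpha\,;\,u_\alpha\neq0\}$, so $D=\{\alpha\in\Lambda\,;\,\psi(\alpha)<\infty\}$ is
finite. Put
$$
a_\beta=a_\beta(\xi)=e^{r\scal\beta\xi-\psi(\beta)},\qquad
A=\sum_{\beta\in D}a_\beta,\qquad H=A^{1/r}.
$$
The definition of $\psi$ gives
$|u_\beta|^re^{r\scal\beta\xi}\le a_\beta\le S_\infty F(\xi)^r$, and the asserted bounds for
$H$ follow.

Let $\lambda=1/26$. Choose a maximal family $\{\alpha_j\}\subseteq D$ for which the sets
$\alpha_j+\lambda R(\alpha_j)$ are pairwise disjoint, and let
$Q_j=\frac\lambda2R(\alpha_j)$. Let $r\ell_j=\ell-\log n(\alpha_j)$, where $\ell$ is given by
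Lemma \ref{Lem:Convex} (3) at $\alpha_j$. Then
\begin{equation}\label{Eq:Blocks}
\#P_j\asymp n(\alpha_j)\qquad\text{and}\qquad
h_{j,\beta}(\xi)^r\asymp n(\alpha_j)a_\beta,\quad\beta\in P_j .
\end{equation}

Let $\alpha\in D$, $t\in\{\lambda,1\}$ and $\Gamma=\frac t2R(\alpha)\cap\Lambda$. If
$\beta\in\alpha+\Gamma$ and $\gamma\in\Gamma$, then $\Delta_\beta(\gamma)\le2$ by Lemma
\ref{Lem:Convex} (3). Hence $a_{\beta+\gamma}+a_{\beta-\gamma}\ge2a_\beta/e$. Since
$\#\Gamma\gtrsim n(\alpha)$, summation over $\gamma$ gives
\begin{equation}\label{Eq:Average}
n(\alpha)a_\beta\lesssim\sum_{\beta'\in(\alpha+tR(\alpha))\cap\Lambda}a_{\beta'},
\qquad\beta\in\big(\alpha+\tfrac t2R(\alpha)\big)\cap\Lambda .
\end{equation}
Taking $t=\lambda$ and $\alpha=\alpha_j$, and using the disjointness, we obtain (1).

To prove (2), fix $\xi$. We split $\Lambda$ into its $2^d$ classes modulo $2\Lambda$. The
pairs of points from a common class are exactly the pairs $(\alpha+\gamma,\alpha-\gamma)$
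with $\alpha,\gamma\in\Lambda$. The Cauchy--Schwarz inequality and Lemma \ref{Lem:Convex} (2)
therefore give
$$
A^2\le2^d\sum_{\alpha,\gamma\in\Lambda}a_{\alpha+\gamma}a_{\alpha-\gamma}
=2^d\sum_{\alpha\in D}a_\alpha^2\sum_{\gamma\in\Lambda}e^{-\Delta_\alpha(\gamma)}
\lesssim A\max_{\alpha\in D}n(\alpha)a_\alpha .
$$
Thus there is $\alpha\in D$ with $A\lesssim n(\alpha)a_\alpha$. In particular,
$A\lesssim n(\alpha)S_\infty F(\xi)^r$.

If $\gamma\in\frac12R(\alpha)\cap\Lambda$, then
$a_{\alpha+\gamma}a_{\alpha-\gamma}\ge a_\alpha^2/e$, while \eqref{Eq:Average} with $t=1$
gives $n(\alpha)a_{\alpha-\gamma}\lesssim A$. It follows that
\begin{equation}\label{Eq:AllLarge}
n(\alpha)a_\beta\gtrsim A,\qquad\beta\in\big(\alpha+\tfrac12R(\alpha)\big)\cap\Lambda .
\end{equation}
By maximality, $\alpha+\lambda R(\alpha)$ meets some $\alpha_j+\lambda R(\alpha_j)$, say at
$y'$. Lemma \ref{Lem:Convex} (4) gives $R(\alpha_j)\subseteq4R(y')\subseteq8R(\alpha)$, and in
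the same way $R(\alpha)\subseteq8R(\alpha_j)$. Hence $n(\alpha_j)\asymp n(\alpha)$ and
$$
P_j\subseteq y'+\tfrac32\lambda R(\alpha_j)\subseteq\alpha+13\lambda R(\alpha)
=\alpha+\tfrac12R(\alpha).
$$
Now (2) follows from \eqref{Eq:Blocks} and \eqref{Eq:AllLarge}.
\end{proof}

With the notation of Proposition \ref{Prop:Decomp}, we put for $L>0$
$$
J_L=\{\,j\,;\,\#P_j>L\,\},\qquad
\Omega_L=\{\,\xi\,;\,H(\xi)^r>C_0L\,S_\infty F(\xi)^r\,\}.
$$
Part (2) of the proposition shows that
\begin{equation}\label{Eq:OnOmega}
H^r\le C_0\max_{j\in J_L}\min_{\beta\in P_j}h_{j,\beta}^r\qquad\text{on }\Omega_L .
\end{equation}

\begin{lemma}\label{Lem:Absorb}
Let $r,L\in(0,\infty)$. Suppose that
\begin{equation}\label{Eq:Small}
\nm{H\chi_{\Omega_L}}*^\rho\le\tfrac12\nm H*^\rho
\end{equation}
for every finite sum $F\neq0$ with $\nm{S_\infty F}*<\infty$. Then
$$
\nm f{G^r}\le2^{1/\rho}(C_0L)^{1/r}\nm f{G^\infty}
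$$
for every admissible $f$.
\end{lemma}

\begin{proof}
For such a sum, $\nm H*$ is finite and
$H\le(C_0L)^{1/r}S_\infty F+H\chi_{\Omega_L}$. Since $\nm\cdo*^\rho$ is subadditive, the
estimate holds for finite sums. The general case follows from Definition \ref{Def:Space} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:General}]
Clearly (5) implies the other conditions. Suppose that (2) holds, and let $f^\#$ have the
coefficients $|c(f,\alpha)|$. Letting $x\to0$ and using Fatou's lemma, we get
$$
\nm f{M^\infty}\le\nm f{G^1}\le\nm{f^\#}{W^\infty}\lesssim\nm f{W^\infty}\le\nm f{M^\infty}.
$$
Hence (1) holds with $p=\infty$. It remains to show that each of (1), (3) and (4) implies (5).

\emph{Step 1: test functions.}
Fix any $r\in(0,1]$ which is smaller than the exponents in the assumed condition. Let
$F\neq0$ be a finite sum with $\nm{S_\infty F}*<\infty$, and apply Proposition
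\ref{Prop:Decomp}. Let $m\ge1$ be an integer and $L=(3m)^d$. In Steps 1 and 2 the implicit
constants are independent of $F$ and $m$.

If $j\in J_L$, then $\frac1mQ_j$ contains some $\gamma_j\in\Lambda\setminus0$, by Lemma
\ref{Lem:Convex} (1). For a polynomial $b(\zeta)=\sum_{k=0}^mb_k\zeta^k$ we put
$$
Tb(z)=\sum_{j\in J_L}\sum_{k=0}^mb_k\,h_{j,\alpha_j+k\gamma_j}(z)
=\sum_{j\in J_L}h_{j,\alpha_j}(z)\,b\big(\tau_je^{\scal{\gamma_j}z}\big),
$$
where $\tau_j=e^{\ell_j(\alpha_j)-\ell_j(\alpha_j+\gamma_j)}$. The frequencies in the double
sum are distinct.

Let $\nm bs$ be the $L^s$ mean of $b$ on the unit circle. Subharmonicity of $|b|^s$ and of
$|\zeta^mb(1/\zeta)|^s$ gives $\nm{b(t\cdo)}s\le\max(1,t^m)\nm bs$ for $t>0$. The map
$x\mapsto e^{i\scal{\gamma_j}x}$ carries the measure on $E$ to normalized arc length. So $I_s$
of the $j$th term is at most $\nm bs\max_{\beta\in P_j}h_{j,\beta}$. As $I_s^r$ is subadditive
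for $s\ge r$, Proposition \ref{Prop:Decomp} (1) gives
\begin{equation}\label{Eq:Upper}
I_s(Tb)\lesssim\nm bs\,H\quad\text{on }\rr d,\qquad r\le s\le\infty .
\end{equation}
On the other hand, Parseval's identity and \eqref{Eq:OnOmega} show that
\begin{equation}\label{Eq:Lower}
I_s(Tb)\gtrsim\nm bs\,H\quad\text{on }\Omega_L
\end{equation}
when $s=2$.

We use three families of polynomials of degree $m$.
\begin{itemize}
\item The Dirichlet polynomials $D_m=1+\zeta+\dots+\zeta^m$ satisfy
$\nm{D_m}s\asymp m^{1-1/s}$ for $s\ge\frac32$.
\item Fix an integer $l\ge2/r$. When $l$ divides $m$, the polynomials $K_m=D_{m/l}^l$ satisfy
$\nm{K_m}s\asymp m^{l-1/s}$ for $s\ge r$.
\item When $m+1$ is a power of $2$, the Rudin--Shapiro polynomial $Z_m$ has coefficients
$\pm1$ and $\nm{Z_m}\infty\le\sqrt{2(m+1)}$ (see \cite{Ru}). By H\"older's inequality,
$\nm{Z_m}s\asymp m^{1/2}$ for $s\ge r$.
\end{itemize}
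For each family, \eqref{Eq:Lower} holds for every $s$ in the stated range. Indeed, choose
$s_0$ in that range with $2$ between $s$ and $s_0$, and write
$\frac12=\frac\theta s+\frac{1-\theta}{s_0}$. Then
$I_2\le I_s^\theta I_{s_0}^{1-\theta}$ and $\nm b2\asymp\nm bs^\theta\nm b{s_0}^{1-\theta}$.
It suffices to combine \eqref{Eq:Lower} for the exponent $2$ with \eqref{Eq:Upper} for $s_0$.

\emph{Step 2: the maximal term inequality.}
We claim that
\begin{equation}\label{Eq:Gain}
\nm{H\chi_{\Omega_L}}*\lesssim\ep_m\nm H*
\end{equation}
for infinitely many $m$, where $\ep_m\to0$ does not depend on $F$.

Suppose that (1) holds. Let $(b,b')=(Z_m,D_m)$ if $p<2$, and $(b,b')=(D_m,Z_m)$ if $p>2$.
The coefficients of $Tb$ and $Tb'$ have the same moduli, so
$$
\nm bp\nm{H\chi_{\Omega_L}}*\lesssim\nm{I_p(Tb)}*\lesssim\nm{I_p(Tb')}*
\lesssim\nm{b'}p\nm H* .
$$
In both cases $\ep_m=\nm{b'}p/\nm bp\to0$.

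If (3) holds, then
$$
\nm{K_m}{p_2}\nm{H\chi_{\Omega_L}}*\lesssim\nm{I_{p_2}(TK_m)}*
\lesssim\nm{I_{p_1}(TK_m)}*\lesssim\nm{K_m}{p_1}\nm H*,
$$
and we may take $\ep_m=m^{1/p_2-1/p_1}$.

If (4) holds, then we use that $S_{r_2}(TD_m)\lesssim m^{1/r_2}H$ everywhere and
$S_{r_1}(TD_m)\gtrsim m^{1/r_1}H$ on $\Omega_L$. These estimates follow from Proposition
\ref{Prop:Decomp} (1) and \eqref{Eq:OnOmega}, and they give \eqref{Eq:Gain} with
$\ep_m=m^{1/r_2-1/r_1}$.

Choosing $m$ large, we obtain \eqref{Eq:Small}. Since $r$ may be arbitrarily small, Lemma
\ref{Lem:Absorb} shows that all the spaces $G^r$ coincide.

\emph{Step 3: small exponents.}
The quasi-norms of $M^p$ and $W^p$ increase with $p$ and are dominated by that of $G^1$. By
\eqref{Eq:Mink} it suffices to prove
\begin{equation}\label{Eq:SmallP}
\nm{S_\infty F}*\lesssim\nm{I_pF}*,\qquad0<p<1 .
\end{equation}
Let $f\neq0$ be admissible, put $U=I_pF$, and suppose that $\nm U*<\infty$. By
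\eqref{Eq:Trivial},
\begin{equation}\label{Eq:Interp}
S_\infty F\le I_1F\le U^p(S_1F)^{1-p}.
\end{equation}
We cannot absorb the last factor directly, because $\nm{S_1F}*$ is not yet known to be
finite. For $1<t\le2$ we therefore let $F_t(z)=\sum|u_\alpha|^te^{\scal\alpha z}$. Then
$$
S_\infty F_t(\xi)=S_\infty F(\xi/t)^t,\qquad
S_1F(\xi/t)^t=S_{1/t}F_t(\xi)\le S_{1/2}F_t(\xi).
$$
Convexity of $\log U$ gives
\begin{equation}\label{Eq:Dilate}
U(\xi/t+\eta)^t\le U(\xi)\,U\big(t\eta/(t-1)\big)^{t-1}.
\end{equation}
By \eqref{Eq:SubMean} and \eqref{Eq:Dilate} we have $S_\infty F_t\le C_{t,F}U$. Hence
$\nm{S_\infty F_t}*<\infty$. Next we apply \eqref{Eq:Interp} at $\xi/t$, and
\eqref{Eq:Dilate} with $\eta=0$. For every $\ep>0$ we get
$$
S_\infty F_t\le\big(U(0)^{t-1}U\big)^p(S_{1/2}F_t)^{1-p}
\le C_{\ep,p}\,U(0)^{t-1}U+\ep\,S_{1/2}F_t .
$$
Since $G^{1/2}=G^\infty$, the last term can be absorbed when $\ep$ is small. Thus
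$\nm{S_\infty F_t}*\le C\,U(0)^{t-1}\nm U*$, with $C$ independent of $t$ and $F$. Letting
$t\to1$ and using Fatou's lemma, we obtain \eqref{Eq:SmallP}.
\end{proof}

\begin{rem}
The conditions (1)--(4) were needed only as quasi-norm estimates for trigonometric
polynomials. Hence the theorem, read as a statement about quasi-norms, remains true if the
admissible series are replaced by the periodic elements in $\mathcal S_{1/2}'(\rr d)$, as in
\cite{ToNa}.
\end{rem}

When $\B$ is translation invariant, a one-sided bound for second differences of $\log\omega$
is sufficient.

\begin{prop}\label{Prop:Second}
Suppose that every translation is bounded on $\B$, and that for some basis $v_1,\dots,v_d$ of
$\rr d$,
$$
\omega(\xi)^2\lesssim\omega(\xi+v_k)\,\omega(\xi-v_k),\qquad\xi\in\rr d,\quad k=1,\dots,d .
$$
Then the conditions in Theorem \ref{Thm:General} hold.
\end{prop}

\begin{proof}
Fix $\xi$. Put $\mu=S_\infty F$ and $a_\alpha=|u_\alpha|e^{\scal\alpha\xi}$, and choose
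$\beta$ with $a_\beta=\mu(\xi)$. For every $k$,
$$
a_\alpha^2\le a_\alpha a_\beta\le e^{-|\scal{\alpha-\beta}{v_k}|}\mu(\xi+v_k)\mu(\xi-v_k).
$$
Since $\max_k|\scal{\alpha-\beta}{v_k}|\gtrsim|\alpha-\beta|$, summation over $\alpha$ gives
$$
S_1F(\xi)\lesssim\max_k\big(\mu(\xi+v_k)\mu(\xi-v_k)\big)^{1/2}.
$$
The hypothesis on $\omega$ also holds for $\phi\,\omega$. Hence
$(\phi\,\omega\,S_1F)(\xi)\lesssim\sum_{k,\pm}(\phi\,\omega\,\mu)(\xi\pm v_k)$, and
$G^1=G^\infty$.
\end{proof}

Next we decide when \eqref{Eq:ToNa} holds with the original weight. Point values of an
arbitrary measurable weight carry no information, so we use
$$
\nm c0=\Big\Vert\,\omega\sum_{\alpha\in\Lambda}|c(\alpha)|\chi_{\alpha+E'}\Big\Vert_\B .
$$

\begin{prop}\label{Prop:Local}
The following conditions are equivalent:
\begin{enumerate}
\item $M^\infty_E(\omega,\B)$ consists of the series with $\nm{c(f,\cdo)}0<\infty$, and the
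quasi-norms are equivalent;
\item every shift $c\mapsto c(\cdo-\beta)$, $\beta\in\Lambda$, is bounded with respect to
$\nm\cdo0$.
\end{enumerate}
They imply the conditions in Theorem \ref{Thm:General}.
\end{prop}

\begin{proof}
Let $c=c(f,\cdo)$. Since $\phi$ is bounded from below on $\beta+E'$, we always have
\begin{equation}\label{Eq:Shift}
\nm{c(\cdo-\beta)}0\le C_\beta\nm f{G^\infty}\le C_\beta\nm f{M^\infty}.
\end{equation}
Hence (1) implies (2). If (2) holds, then $\nm{c(\cdo-\beta)}0\le e^{C|\beta|}\nm c0$, because
$\Lambda$ is finitely generated. With $\kappa(\beta)=\sup_{\beta+E'}\phi$ we get
$$
\nm{S_1F}*^\rho\le\sum_{\beta\in\Lambda}\kappa(\beta)^\rho\nm{c(\cdo-\beta)}0^\rho
\lesssim\nm c0^\rho .
$$
In particular, $f$ is admissible when $\nm c0<\infty$. Together with \eqref{Eq:Shift} for
$\beta=0$, this gives (1) and $G^1=G^\infty$.
\end{proof}

If $\omega$ is moderate and $\B=L^{\bq}$ with respect to the basis $e_1',\dots,e_d'$ in any
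order, then (2) holds and $\nm c0\asymp\nm{c\,\omega}{\ell^{\bq}}$. This gives the mixed
version of \eqref{Eq:ToNa} in \cite{ToNa}, and its extension to $L^p(E)$ in \cite{ToWiener}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic elements in modulation spaces of Lebesgue type}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we turn Theorem \ref{Thm:General} into an explicit condition on $\omega$ when
$\B=L^q$. We then treat duality and give examples. For $q\in(0,\infty]$ let
\begin{equation}\label{Eq:w}
w(y)=\nm{\omega\,\phi(\cdo-y)}{L^q}\in(0,\infty],\qquad y\in\rr d,
\end{equation}
and let $\Theta_q(\omega)$ be the supremum in \eqref{Eq:IntroTheta}. The supremum of the empty
set is $0$.

\begin{thm}\label{Thm:Lebesgue}
Let $q\in(0,\infty]$ and let $\omega$ be a weight on $\rr d$. Then the following conditions
are equivalent:
\begin{enumerate}
\item $\Theta_q(\omega)<\infty$;
\item $M^\infty_E(\omega,L^q)$ or $W^\infty_E(\omega,L^q)$ is solid;
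\item $M^p_E(\omega,L^q)=\E^E(w_0,\ell^q)$ for some $w_0$ and some $p$ with $(p,q)\neq(2,2)$;
\item $M^p_E(\omega,L^q)=W^p_E(\omega,L^q)=\E^E(w,\ell^q)$ for every $p\in(0,\infty]$.
\end{enumerate}
Moreover, if $r\in(0,\infty)$, then the least constant $N_r\in[0,\infty]$ in
$\nm f{G^r}\le N_r\nm f{G^\infty}$ satisfies
\begin{equation}\label{Eq:Sharp}
N_r\asymp\Theta_q(\omega)^{1/r},
\end{equation}
with constants which depend only on $d$, $q$ and $r$.
\end{thm}

For the rest of the paper, the notation \eqref{Eq:Macbeath} refers to
\begin{equation}\label{Eq:psi}
\psi(y)=\log\nm{e^{\scal y\cdo}}*=\tfrac12|y|^2+\log w(y).
\end{equation}
This function is convex by H\"older's inequality. The terms in \eqref{Eq:IntroTheta} are
$e^{-\Delta_\alpha(\gamma)}$, so Lemma \ref{Lem:Convex} (2) gives
\begin{equation}\label{Eq:ThetaCount}
\Theta_q(\omega)\asymp\sup\{\,n(\alpha)\,;\,\alpha\in\Lambda,\ w(\alpha)<\infty\,\}.
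\end{equation}

\begin{proof}
We begin with \eqref{Eq:Sharp}. Write $\Theta=\Theta_q(\omega)$. If $\Theta=0$, then
$G^\infty=\{0\}$ and $N_r=0$. So let $\Theta>0$.

\emph{The upper bound.}
Suppose that $\Theta<\infty$, and first that $r\le q$. Let $F\neq0$ be a finite sum with
$\nm{S_\infty F}*<\infty$, and apply Proposition \ref{Prop:Decomp}. Put
$h_j=\max_{\beta\in P_j}h_{j,\beta}$. Since $\nm{h_j}*\lesssim\nm H*<\infty$, we have
$\psi(\alpha_j)<\infty$.

Let $t\ge1$ and $L=e(3t)^d\Theta$. By Lemma \ref{Lem:Convex}, the set $tR(\alpha_j)$ contains
at most $L$ lattice points. For $j\in J_L$ we can therefore choose
$\gamma_j\in Q_j\cap\Lambda$ outside this set, and \eqref{Eq:Level} gives
$\Delta_{\alpha_j}(\gamma_j)>t$. As $\ell_j$ is affine,
$$
\nm{h_{j,\alpha_j}}*^2\le e^{-t}\nm{h_{j,\alpha_j+\gamma_j}}*\nm{h_{j,\alpha_j-\gamma_j}}*
\le e^{-t}\nm{h_j}*^2 .
$$
By \eqref{Eq:OnOmega} and Proposition \ref{Prop:Decomp} (1) we obtain
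\begin{align*}
\nm{H\chi_{\Omega_L}}*
&\lesssim\Big(\sum_{j\in J_L}\nm{h_{j,\alpha_j}}*^q\Big)^{1/q}
\le e^{-t/2}\Big(\sum_j\nm{h_j}*^q\Big)^{1/q}\\
&=e^{-t/2}\Big\Vert\Big(\sum_jh_j^q\Big)^{1/q}\Big\Vert_*
\lesssim e^{-t/2}\nm H*,
\end{align*}
with maxima in place of sums when $q=\infty$. Hence \eqref{Eq:Small} holds for some
$t=t(d,q,r)$, and Lemma \ref{Lem:Absorb} gives $N_r\lesssim\Theta^{1/r}$. For $r>q$, the same
bound follows from the case $r=q$ by H\"older's inequality, since
$S_rF\le(S_qF)^{q/r}(S_\infty F)^{1-q/r}$.

\emph{The lower bound.}
Let $\alpha\in\Lambda$ with $\psi(\alpha)<\infty$, and let $\ell$ be as in Lemma
\ref{Lem:Convex} (3) at $\alpha$. Let $\Gamma$ be a finite symmetric subset of
$\frac1dR(\alpha)\cap\Lambda$. We show that $N_r\gtrsim(\#\Gamma)^{1/r}$. Since $N_r\ge1$, we
may assume that $\#\Gamma>1$.

Choose a basis $y_1,\dots,y_k\in\Gamma$ for the span of $\Gamma$ which spans a parallelepiped
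of maximal volume. By Cramer's rule, every point of $\Gamma$ has coordinates in $[-1,1]$ with
respect to this basis. Hence $\Gamma$ lies in the convex hull of the points $\pm dy_i$, which
belong to $R(\alpha)$. Put
$$
g_y(z)=e^{\scal{\alpha+y}z-\ell(\alpha+y)},\qquad F=\sum_{\gamma\in\Gamma}g_\gamma .
$$
Then $\nm{g_0}*=1$, and $\nm{g_y}*\le e$ for $y\in R(\alpha)$. Since $g_y(\xi)$ is convex in
$y$, we have $S_\infty F\le\max_{i,\pm}g_{\pm dy_i}$, and so $\nm{S_\infty F}*\lesssim1$. On
the other hand, $g_\gamma^r+g_{-\gamma}^r\ge2g_0^r$ on $\rr d$, and so
$\nm{S_rF}*\ge(\#\Gamma)^{1/r}$. Taking the supremum over $\Gamma$ and $\alpha$, and using
Lemma \ref{Lem:Convex} (1) and \eqref{Eq:ThetaCount}, we obtain \eqref{Eq:Sharp}.

\emph{The equivalences.}
By \eqref{Eq:Sharp}, condition (1) means that $G^1=G^\infty$. Fubini's theorem gives
$G^q=\E^E(w,\ell^q)$. Hence (1), (2) and (4) are equivalent by Theorem \ref{Thm:General}, and
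(4) implies (3). Suppose that (3) holds. If $p\neq2$, then Theorem \ref{Thm:General} (1)
holds. If $p=2\neq q$, then testing on single exponentials gives $w_0\asymp w$. Thus
$G^2=M^2=G^q$, and Theorem \ref{Thm:General} (4) holds. In both cases (2) follows.
\end{proof}

\subsection{Duality properties}

For a trigonometric polynomial $f$ and a formal series $g$, let
$$
(f,g)_E=\sum_{\alpha\in\Lambda}c(f,\alpha)\overline{c(g,\alpha)} .
$$
Let $X$ and $Y$ be Banach spaces of Fourier series on which the coefficients are continuous.
We say that $Y$ is \emph{the dual of} $X$ if the trigonometric polynomials form a dense
subspace of $X$, and $(\cdo,g)_E$ extends continuously to $X$ exactly when $g\in Y$. The norms
of $Y$ and $X'$ are then equivalent, by the closed graph theorem. As before, $B$ is the unit
ball in $\rr d$.

\begin{thm}\label{Thm:Dual}
Let $\omega$, $\omega_1$ and $\omega_2$ be weights on $\rr d$, and let
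$\bq\in[1,\infty)^d$ and $q\in[1,\infty)$. Then the following is true:
\begin{enumerate}
\item $M^\infty_E(1/\omega,L^{\bq'})$ is the dual of $M^\infty_E(\omega,L^{\bq})$, if and only if
\begin{equation}\label{Eq:Conv}
\nm{(h*\chi_B)\,\omega}{L^{\bq}}\lesssim\nm{h\,\omega}{L^{\bq}},\qquad h\ge0\,;
\end{equation}
\item $M^\infty_E(1/\omega,L^{q'})$ is the dual of $M^\infty_E(\omega,L^q)$, if and only if
\begin{equation}\label{Eq:Aq}
\sup_{\xi\in\rr d}\nm\omega{L^q(\xi+B)}\nm{1/\omega}{L^{q'}(\xi+B)}<\infty\,;
\end{equation}
\item $M^\infty_E(\omega_2,L^{q'})$ is the dual of $M^\infty_E(\omega_1,L^q)$, if and only if
$$
\Theta_q(\omega_1)<\infty,\qquad\Theta_{q'}(\omega_2)<\infty,\qquad
w_1w_2\asymp1\ \text{ on }\Lambda .
$$
Here $w_1$ and $w_2$ are given by \eqref{Eq:w} for $(\omega_1,q)$ and $(\omega_2,q')$.
\end{enumerate}
\end{thm}

Condition \eqref{Eq:Aq} is the Muckenhoupt condition for $\omega^q$ on balls of radius $1$.
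Isralowitz \cite{Is} showed that the same type of condition on $\mathbf C^d$ governs the
boundedness of the Fock projection.

\begin{proof}
Let $\mathcal L$ and $\mathcal L'$ be the spaces of functions with the norms
$\nm{h\,\omega_1}{L^{\bq}}$ and $\nm{h/\omega_1}{L^{\bq'}}$. Then $\mathcal L'$ is the dual
space of $\mathcal L$. Put $X=M^\infty_E(\omega_1,L^{\bq})$ and
$Y=M^\infty_E(\omega_2,L^{\bq'})$.

We first draw a conclusion from the assumption that $Y$ is the dual of $X$. For
$0\le h\in\mathcal L'$, the functional $f\mapsto\int V_\phi f(0,\xi)h(\xi)\,d\xi$ has norm at
most $\nm h{\mathcal L'}$ on $X$. It is represented by the series $g_h$ with
$$
c(g_h,\alpha)=\int\phi(\xi-\alpha)h(\xi)\,d\xi\ge0 .
$$
Since these coefficients are non-negative, we get
\begin{equation}\label{Eq:gh}
\Big\Vert\,\omega_2\sum_{\alpha\in\Lambda}c(g_h,\alpha)\phi(\cdo-\alpha)\Big\Vert_{L^{\bq'}}
=\nm{g_h}Y\lesssim\nm h{\mathcal L'} .
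\end{equation}

(1) Let $\omega_1=\omega$ and $\omega_2=1/\omega$. The kernel
$\sum_\alpha\phi(\xi-\alpha)\phi(\eta-\alpha)$ is bounded from below when $|\xi-\eta|\le1$. So
if $Y$ is the dual of $X$, then \eqref{Eq:gh} shows that convolution with $\chi_B$ is bounded
on $\mathcal L'$. This gives \eqref{Eq:Conv} by duality.

Conversely, suppose that \eqref{Eq:Conv} holds. For each compact set $K$, a multiple of a
convolution power of $\chi_B$ dominates $\chi_K$. Hence convolution with $\chi_K$ is bounded
on $\mathcal L$, and on $\mathcal L'$ by duality. In particular, both spaces contain the
bounded functions of compact support.

Consider the step functions which are constant on each cell $\alpha+E'$. Their lattice
translations are dominated by such convolutions. So Proposition \ref{Prop:Local} identifies
$X$ and $Y$ with the step functions in $\mathcal L$ and $\mathcal L'$, and $(\cdo,\cdo)_E$
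becomes a multiple of the $L^2$ form. Averaging over the cells is a projection onto the step
functions. It is symmetric with respect to this form, and is also dominated by such a
convolution. Hence every continuous functional on $X$ is represented by an element of $Y$.
Conversely, each element of $Y$ defines such a functional, by H\"older's inequality. The
trigonometric polynomials are dense in $X$ by dominated convergence.

(2) By the argument with convolution powers, the radius of the ball in \eqref{Eq:Conv} is
irrelevant. If $h\ge0$ is supported in $\xi+B$, then $h*\chi_{2B}\ge\int h$ on $\xi+B$.
Taking the supremum over such $h$, we see that \eqref{Eq:Conv} implies \eqref{Eq:Aq}.
Conversely, \eqref{Eq:Aq} and H\"older's inequality give
$$
\nm{(h*\chi_{B/2})\,\omega}{L^q(\xi+B/2)}\lesssim\nm{h\,\omega}{L^q(\xi+B)} .
$$
Integrating the $q$th powers with respect to $\xi$, we obtain \eqref{Eq:Conv}.

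(3) The conditions are sufficient by Theorem \ref{Thm:Lebesgue}. Suppose that $Y$ is the dual
of $X$, and let $f\in X$ and $0\le h\in\mathcal L'$. If $g$ is a trigonometric polynomial with
$|c(g,\alpha)|\le c(g_h,\alpha)$, then $\nm gY\le\nm{g_h}Y$ by \eqref{Eq:Trivial}. Taking the
supremum of $|(f,g)_E|$ over these $g$, and using \eqref{Eq:gh}, we get
$$
\int\phi(\xi)S_1F(\xi)h(\xi)\,d\xi=\sum_{\alpha\in\Lambda}|c(f,\alpha)|\,c(g_h,\alpha)
\lesssim\nm fX\nm h{\mathcal L'} .
$$
Hence $\nm f{G^1}\lesssim\nm fX$, and $X$ is solid. By Theorem \ref{Thm:Lebesgue},
$\Theta_q(\omega_1)<\infty$ and $X=\E^E(w_1,\ell^q)$. Therefore $Y=\E^E(1/w_1,\ell^{q'})$. A
second application of Theorem \ref{Thm:Lebesgue} gives $\Theta_{q'}(\omega_2)<\infty$ and
$w_2\asymp1/w_1$.
\end{proof}

\subsection{Examples}

\begin{example}\label{Ex:Power}
Let $\omega(\xi)=e^{a|\xi|^s}$, where $a\neq0$ and $s>0$. This weight is moderate only for
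$s\le1$. For $s\le2$ the second differences of $|\xi|^s$ with a fixed step are bounded. By
Proposition \ref{Prop:Second}, the conditions in Theorem \ref{Thm:General} then hold for all
mixed Lebesgue spaces.

Let $\B=L^q$ and $1<s<2$. Inserting
$$
|y+\eta|^s=|y|^s+s|y|^{s-2}\scal y\eta+O(|y|^{s-2}|\eta|^2),\qquad y\neq0,
$$
into \eqref{Eq:w}, and evaluating the resulting Gaussian norms, we get for large $|y|$
$$
\log w(y)=a|y|^s+\tfrac12a^2s^2|y|^{2s-2}+O(1+|y|^{3s-4}).
$$
Thus the periodic modulation space is a weighted $\ell^q$ space, but its weight is not
comparable to $\omega$.

If $\omega_j(\xi)=e^{a_j|\xi|^2/2}$ with $a_j<1$, then
$\log w_j(y)=\frac{a_j}{2(1-a_j)}|y|^2+O(1)$. By Theorem \ref{Thm:Dual} (3),
$M^\infty_E(\omega_2,L^{q'})$ is the dual of $M^\infty_E(\omega_1,L^q)$, $1\le q<\infty$,
exactly when $a_1+a_2=2a_1a_2$.

Finally let $s>2$ and $a<0$. Then $\psi(y)\le C(1+|y|^{s'})$, where $s'<2$. Suppose that
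$\Theta_q(\omega)$ is finite, and fix $\gamma\in\Lambda\setminus0$. By \eqref{Eq:ThetaCount}
there is an integer $N$ such that $N\gamma\notin R(\alpha)$ for all $\alpha\in\Lambda$. Then
the sequence $k\mapsto\psi(kN\gamma)$ has second differences larger than $1$, and grows at
least quadratically. This is a contradiction. Hence $M^\infty_E(\omega,L^q)$ is not solid, and
the spaces $M^p_E(\omega,L^q)$ are all different.
\end{example}

In the next example the answer depends on the arithmetic of the lattice.

\begin{example}\label{Ex:Dioph}
Let $d=2$ and $q=\infty$. For small $\ep>0$, define $\tau(y)>0$ by
$$
y_1^2\tau^{-2-2\ep}+y_2^2\tau^{-2+2\ep}=1,\qquad y\neq0,
$$
and let $\tau(0)=0$ and $\Psi=\tau^2$. Then
$\Psi(t^{1+\ep}y_1,t^{1-\ep}y_2)=t^2\Psi(y)$ for $t>0$. For $y\neq0$, the function $\Psi$
depends smoothly on $(y,\ep)$, and it equals $|y|^2$ when $\ep=0$. We may therefore fix
$\ep>0$ such that its Hessian is positive definite on the unit circle, and hence on
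$\rr2\setminus0$. Thus $\Psi$ is convex, and it grows superlinearly. Let
$$
\omega(\xi)=\exp\big(\tfrac12|\xi|^2-\Psi^*(\xi)\big),
$$
where $\Psi^*$ is the Legendre transform. Then \eqref{Eq:psi} gives $\psi=\Psi^{**}=\Psi$.

We have $\Delta_y(h)\asymp|h|^2$ when $|y|=1$ and $|h|\le\frac12$. By homogeneity, $R(y)$ lies
for large $|y|$ between two fixed dilates of
$$
B_T=[-T,T]\times[-1/T,1/T],\qquad T=\tau(y)^\ep .
$$
Let $\theta\in\mathbf R$ and $\Lambda=\{\,(k,k\theta-l)\,;\,k,l\in\mathbf Z\,\}$. Each
$R(\alpha)$ is bounded, and the numbers $\tau(0,l)^\ep$ meet every interval $[T,2T]$ with $T$
large. So by \eqref{Eq:ThetaCount} and Lemma \ref{Lem:Convex} (1), $\Theta_\infty(\omega)$ is
finite exactly when $\#(B_T\cap\Lambda)$ is bounded for $T\ge1$.

Suppose that $\theta$ is badly approximable, that is,
$\inf_{k\neq0,\,l}|k|\,|k\theta-l|>0$. Then $\delta B_T\cap\Lambda=\{0\}$ for some $\delta>0$
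and all $T\ge1$, and the counts are bounded. Otherwise there are, for each $N$, integers
$k\neq0$ and $l$ with $|k|\,|k\theta-l|\le N^{-2}$. Then $B_{N|k|}$ contains $2N+1$ multiples
of $(k,k\theta-l)$. Hence $M^\infty_E(\omega,L^\infty)$ is solid, if and only if $\theta$ is
badly approximable.
\end{example}

For mixed Lebesgue spaces, the order of magnitude of the norms of the exponentials does not
decide solidity.

\begin{example}\label{Ex:Mixed}
Let $\Lambda=\mathbf Z^2$ and
$\nm g\B=\operatorname{ess\,sup}_{\xi_2}\int|g(\xi)|\,d\xi_1$. Put, almost everywhere,
$$
\omega(\xi)=e^{-|\xi_1|}+e^{-|\xi_1-\cot\pi\xi_2|}+\sigma(\xi_1),\qquad
\sigma=\sum_{j\ge1}j\,\chi_{[4^j,\,4^j+1/j]} .
$$
The integral of $\omega$ over a unit interval in $\xi_1$ is at most $3$. Moreover,
$\cot\pi\xi_2$ takes every real value in each period. It follows that
$\nm{\omega\,\phi(\cdo-y)}\B\asymp1$, just as for the weight $1$, which gives a solid space.

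Let $K\ge1$ be an integer and $J=\lceil e^{K^2/2}\rceil$. Let $f$ have the coefficient
$e^{(k^2-K^2)/2}$ at $(4^j+k,0)$ for $0\le k\le K$ and $K<j\le K+J$, and no other non-zero
coefficients. All terms $|c(f,\alpha)|\phi(\xi-\alpha)$ are at most $1$. Let $\xi_1=4^j+t$ with
$j\ge1$ and $0\le t\le1/j$. If $K<j\le K+J$, then the $K+1$ terms with index $j$ are
$$
e^{-K^2/2}e^{kt-t^2/2}e^{-\xi_2^2/2}\asymp J^{-1}e^{-\xi_2^2/2}.
$$
The terms with other indices are at most $e^{-16^j/8}$. Hence $\nm f{G^\infty}\lesssim1$ and
$\nm f{G^1}\gtrsim K$. By Theorem \ref{Thm:General}, $M^\infty_E(\omega,\B)$ is not solid.
\end{example}

\subsection{The identity $M^\infty=W^\infty$}

It is natural to ask whether the first equivalence in \eqref{Eq:ToNa} by itself forces a
description by Fourier coefficients. It holds trivially for $q=\infty$. For $q<\infty$ the
answer is yes in dimension one, but not in general.

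\begin{prop}\label{Prop:MW}
The following is true:
\begin{enumerate}
\item if $d=1$ and $q\in(0,\infty)$, then $M^\infty_E(\omega,L^q)=W^\infty_E(\omega,L^q)$, if
and only if $\Theta_q(\omega)<\infty$;
\item if $\Lambda=\mathbf Z^2$, then there is a weight $\omega$ with
$M^\infty_E(\omega,L^1)=W^\infty_E(\omega,L^1)$ and $\Theta_1(\omega)=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sufficiency is contained in Theorem \ref{Thm:Lebesgue}. Suppose that
$\Theta_q(\omega)=\infty$. For each $k\ge1$ there is $\alpha_k\in\Lambda$ with
$[-k,k]\subseteq R(\alpha_k)$. Let $t_k$ be the slope of the affine function in Lemma
\ref{Lem:Convex} (3) at $\alpha_k$, and let $g_k(z)=e^{\alpha_kz-\psi(\alpha_k)}$. Then
\begin{equation}\label{Eq:Conc}
\nm{g_k}*=1,\qquad\nm{g_k\,e^{k|\cdo-t_k|}}*\lesssim1 .
\end{equation}
Hence the probability measures $\nu_k=(g_k\phi\,\omega)^q\,d\xi$ give mass tending to $1$ to
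the intervals $|\xi-t_k|\le k^{-1/2}$. Each $\nu_k$ is absolutely continuous. We pass to a
sparse subsequence and remove the later intervals from the earlier ones. This gives disjoint
sets $A_k$ with $\nu_k(A_k)\to1$.

Fix $J\ge1$, and let $b_j(\zeta)=\big((1+e^{-2\pi ij/J}\zeta)/2\big)^m$ for $1\le j\le J$. Then
$\nm{b_j}\infty=1$, and we choose $m$ so large that $\sum_j|b_j|^q\le2$ on the unit circle.
Let $\gamma$ generate $\Lambda$. For $k_1<\dots<k_J$ in the subsequence, put
$$
F(z)=\sum_{j=1}^Jg_{k_j}(z)\,b_j\big(e^{\gamma(z-t_{k_j})}\big).
$$
For large $k$ and all real $s$ and $x$ we have
$|b_j(e^{\gamma(s+ix)})-b_j(e^{i\gamma x})|\lesssim k^{-1}e^{k|s|}$. By \eqref{Eq:Conc},
$$
\Big\Vert\,\sup_x\Big|F(\cdo+ix)-\sum_{j=1}^Jg_{k_j}(\cdo+ix)\,b_j(e^{i\gamma x})\,
\chi_{A_{k_j}}\Big|\,\Big\Vert_*\longrightarrow0
$$
as $k_1\to\infty$. Therefore $\nm f{M^\infty}\to J^{1/q}$, while
$\limsup\nm f{W^\infty}\le2^{1/q}$. Since $J$ is arbitrary, the spaces are different.

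(2) Let $L_1=1$, $L_{j+1}=13jL_j$ and $\gamma_j=(L_j,1)$. We first partition $\mathbf Z^2$
into sets $\Pi_1,\Pi_2,\dots$ with two properties. For each $j$, one of the sets is a
progression $\{\alpha+k\gamma_j\,;\,0\le k\le j\}$, and all remaining sets are single points.
For each $k$ there is $\eta_k\neq0$ such that $\scal\cdo{\eta_k}$ is constant on $\Pi_k$ and
strictly smaller on $\Pi_1\cup\dots\cup\Pi_{k-1}$.

To do so, let $K_0=\emptyset$. Given $K_{j-1}$, place the $j$th progression on a line which has
$K_{j-1}$ and $[-j,j]^2$ strictly on one side. Let $K_j$ be the set of lattice points in the
convex hull of these three sets. We can pass from $K_j$ to $K_{j-1}$ by removing first the
progression, and then one extreme point at a time. Reversing the order of the removals gives
the partition.

Fix $\alpha_k\in\Pi_k$ and let $v_0=\phi$. We choose inductively numbers $\delta_k>0$ and
functions $v_k\ge0$ such that $g_\alpha(z)=\delta_ke^{\scal\alpha z}$, $\alpha\in\Pi_k$,
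satisfy
\begin{equation}\label{Eq:Induct}
\begin{gathered}
\int g_{\alpha_k}v_k=1,\qquad\sum_{\alpha\in\Pi_k}\int|g_\alpha-g_{\alpha_k}|\,v_k\le2^{-k},\\
\sum_{\alpha\in\Pi_k}\int g_\alpha v_l\le2^{-k-l},\qquad l\ge0,\quad l\neq k .
\end{gathered}
\end{equation}
At step $k$, we first take $\delta_k$ so small that the last inequality holds for $l<k$. The
functions $g_\alpha$, $\alpha\in\Pi_k$, have a common value at $T\eta_k$, and the quotients of
the earlier $g_\alpha$ by this value tend to $0$ as $T\to\infty$. The remaining requirements
are thus met by a multiple $v_k$ of the characteristic function of a small disc about
$T\eta_k$, with $T$ large. We let the discs tend to infinity, and define $\omega$ by
$\phi\,\omega=\sum_{k\ge0}v_k$.

By \eqref{Eq:Induct}, $\nm{g_\alpha}*\asymp1$. So $\psi$ is constant on each progression up to
a uniformly bounded error, and $\Theta_1(\omega)=\infty$.

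Let $f\in W^\infty$. Write $F=\sum s_\alpha g_\alpha$ and
$F_k(x)=\sum_{\alpha\in\Pi_k}s_\alpha e^{i\scal\alpha x}$. By \eqref{Eq:Trivial} and
\eqref{Eq:Mink} we have $\sup|s_\alpha|\lesssim\nm f{W^\infty}$. Hence \eqref{Eq:Induct} gives
$$
\nm f{M^\infty}\le\sum_k\nm{F_k}{L^\infty}+C\nm f{W^\infty},\qquad
\sup_x\sum_k|F_k(x)|\lesssim\nm f{W^\infty}.
$$
If $\Pi_k$ is a point, then $|F_k|$ is constant. If it is the $j$th progression, then
$|F_k(\cdo,0)|$ has period $2\pi/L_j$. By Bernstein's inequality it is at least
$\frac12\nm{F_k}{L^\infty}$ on some closed interval of length $1/(jL_j)$, and on its translates
by the period. Since $1/(jL_j)>4\pi/L_{j+1}$, these intervals can be chosen nested. So there is
a point $x$ where $|F_k(x)|\ge\frac12\nm{F_k}{L^\infty}$ for all $k$. It follows that
$\nm f{M^\infty}\lesssim\nm f{W^\infty}$, and the reverse inequality is trivial.
\end{proof}

We do not have a characterization of the weights with $M^\infty=W^\infty$ when $d\ge2$.

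\end{document}
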